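\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Mult}{\mathscr M}
\newcommand{\Rcl}{\mathcal R}
\newcommand{\Kcl}{\mathcal K}
\newcommand{\arccot}{\operatorname{arccot}}

\title[Rolle counts and sharp interlacing]{Rolle Counts on the Circle and the
Sharp Interlacing Strips for Binomial Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of Jin's sharp interlacing theorem for
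centered binomial samples, with both optimal half-widths: $\sqrt{15/28}$ for
even sources and $h_*\approx1.0656$ for odd sources. In an angular variable
the source acts as a differential operator with constant coefficients, which
splits into real factors of order at most two. A single lemma, based on the
Cauchy--Schwarz inequality, limits the ways in which Rolle's argument can
fail for such a factor. No total nonnegativity or analysis of boundary
contacts is needed. The lemma also gives the optimal even half-width at each
individual index.
\end{abstract}
\maketitle

\section{Introduction and main results}

We consider the polynomials obtained by sampling an even or odd real entire
function at half-integers with binomial weights. Jin \cite{Jin} found the
widest vertical strips such that, when the zeros of the function lie in the
strip, the real quotients of these polynomials interlace at all consecutive
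odd degrees. Our purpose is to prove that theorem by counting sign changes of
trigonometric polynomials. No result of \cite{Jin} is assumed.

\subsection*{The samples and the sharp theorem}
We keep the notation of \cite{Jin}. The centered binomial sample of degree
$d$ of a \emph{source} $H$ is
\[
 B_d[H](z)=\sum_{j=0}^d\binom dj H\!\left(j-\frac d2\right)z^j .
\]
For real entire $F$ and $G$, even and odd respectively, the \emph{quotients}
are the real polynomials defined by
\[
 B_{2n+1}[F](z)=z^n(z+1)C^-_{F,n}(z+z^{-1}),\qquad
 B_{2n+1}[G](z)=z^n(z-1)C^+_{G,n}(z+z^{-1}).
\]
Weak interlacing, written $P\preceq R$, means that for each real $s$ the
polynomial $R+sP$ is zero or has only real zeros. Put
$S_h=\{u\in\C:|\Re u|\le h\}$ and $h_*=\sqrt{1/4-\alpha_*}$, where $\alpha_*$
is the zero of
\begin{equation}\label{eq:alpha}
 7\alpha^4+56\alpha^3+142\alpha^2+168\alpha+72
\end{equation}
in $(-1,-3/4)$.

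\begin{theorem}[Sharp weak interlacing; {\cite[Theorem~1.1]{Jin}}]
\label{thm:main}
Let $F$ be even and $G$ odd, both nonzero real entire functions of order at
most one, and let $n\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all zeros of $F$ lie in $S_{\sqrt{15/28}}$, then
$C^-_{F,n}\preceq C^-_{F,n+1}$.
\item If all zeros of $G$ lie in $S_{h_*}$, then
$C^+_{G,n}\preceq C^+_{G,n+1}$.
\end{enumerate}
In either part, every wider strip admits a real polynomial source of the
same parity for which the conclusion is false at $n=1$.
\end{theorem}

\subsection*{An operator theorem on the circle}
A \emph{form of degree $N$} is a real homogeneous polynomial of degree $N$ in
$\cos t$ and $\sin t$. For a nonzero form $f$, let $Z(f)$ be the number of
its real zeros modulo $\pi$, with multiplicity. Let $\Rcl_N$ and $\Kcl_N$
consist of $0$ and the forms of degree $N$ with $Z(f)=N$ and $Z(f)\ge N-2$,
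respectively. For $\beta\in\R$ and $\omega\ge0$ put
\[
 T_{\beta,\omega}=(D+\beta)^2+\omega^2,\qquad D=\frac d{dt}.
\]

\begin{theorem}[Preservation by a second-order factor]
\label{thm:operator}
Let $m\ge3$ be odd and $\omega^2\le m(m+2)/(2m+1)$. Then
$T_{\beta,\omega}\Kcl_{m+2}\subseteq\Kcl_{m+2}$ for every real $\beta$.
\end{theorem}

\begin{corollary}[The optimal even strip at each index]
\label{cor:even}
Let $n\ge1$ and
\[
 h_n=\sqrt{\frac14+\frac{n(n+1)}{4n+3}}.
\]
If $F$ is a nonzero even real entire function of order at most one with all
zeros in $S_{h_n}$, then $C^-_{F,n}\preceq C^-_{F,n+1}$. This relation fails
for $F(u)=u^2-a^2$ when $h_n<a<n+\frac12$.
\end{corollary}

Since $h_n\ge h_1=\sqrt{15/28}$, the corollary contains the even half of
Theorem~\ref{thm:main}. It also closes a gap in \cite[Corollary~7.5]{Jin},
where the optimal width for $n\ge3$ is placed between $1$ and $h_n$.

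The odd half uses the lemma behind Theorem~\ref{thm:operator} and one Sturm
comparison for $n\ge2$. The constant $h_*$ comes from a scalar inequality at
$n=1$.

\subsection*{Earlier work and scope}
The proof in \cite{Jin} takes place on an interval, where four zeros
$\pm a\pm\ii b$ of the source give a real operator of order four. These
operators are treated there by totally nonnegative matrices for $|a|\le1$,
and by a classification of boundary contacts along paths of operators
beyond that range \cite[Sections~4 and~6, Appendices~A--C]{Jin}. On the
circle the same operator is a multiple of $T_{-2b,2a}T_{2b,2a}$. The two
factors do not preserve parity, so they do not act on the interval. Allowing
an intermediate function without parity is what shortens the proof.

From \cite{Jin} we take the plan of applying the factors of the source in
turn to a pencil with one free zero. The extremal sources are also Jin's, as
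are the two sample ratios and the pairing of real factors in
Section~\ref{sec:first}. The test points in Lemma~\ref{lem:gap} are
counterparts of the contact points in \cite[Section~3]{Jin}.

Rolle counts for periodic functions are classical; see
\cite{MSW,Novikov,PolyaWiener}. Lemma~\ref{lem:rolle}(iii), which concerns
forms with only real zeros, is known: a version for entire functions is
\cite[Theorem~3.8(a)]{Cardon}. Lemma~\ref{lem:spacing} uses the familiar
fact that repeated differentiation makes the zeros of a trigonometric
polynomial equally spaced in the limit \cite{FarmerYerrington}. We do not
treat the results of \cite{Jin} on general Jacobi parameters or on eventual
interlacing.

Section~\ref{sec:forms} passes from samples to forms.
Section~\ref{sec:gaps} proves the gap lemma and the even case, and
Sections~\ref{sec:first}--\ref{sec:odd} prove the odd case.
Section~\ref{sec:strict}, which is not needed for Theorem~\ref{thm:main},
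recovers strict interlacing for nonpolynomial sources.

\section{From centered samples to trigonometric forms}
\label{sec:forms}

The substitution $z=-e^{2\ii t}$ turns sampling into a Fourier multiplier.
We record this correspondence and the zero counts that follow directly from
Rolle's theorem.

\subsection{The angular model}
Let $\Mult_H$ multiply $e^{\ii kt}$ by $H(k/2)$ for each integer $k$. For a
polynomial $H$ this is the operator $H(D/2\ii)$. With $d=2n+1$ and
$z=-e^{2\ii t}$, the binomial theorem gives
$B_d[H](z)=e^{\ii dt}\Mult_H[(-2\ii\sin t)^d]$, while
\[
 z+z^{-1}=4\sin^2t-2,\qquad z+1=-2\ii e^{\ii t}\sin t,\qquad
 z-1=-2e^{\ii t}\cos t.
\]
Since $\Mult_G=\Mult_{G/u}D/2\ii$, we obtain
\begin{align*}
 \sin t\;C^-_{F,n}(4\sin^2t-2)&=4^n\Mult_F[\sin^{2n+1}t],\\
 \cos t\;C^+_{G,n}(4\sin^2t-2)&=4^n(n+\tfrac12)\Mult_{G/u}[\cos t\sin^{2n}t].
\end{align*}
Put $(E,\chi)=(F,\sin)$ in the even case and $(E,\chi)=(G/u,\cos)$ in the odd
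case. Thus $E$ is always even. Define $p_n$ by
\[
 \Mult_E[\chi(t)\sin^{2n}t]=\chi(t)\,p_n(\sin^2t).
\]
Then $p_n(x)$ is a positive multiple of the $n$th quotient evaluated at
$4x-2$. It has degree at most $n$, and its coefficient of $x^n$ is
$E(n+\frac12)$. We have to prove $p_n\preceq p_{n+1}$. This is trivial for
$n=0$, so from now on $n\ge1$.

\subsection{Zero counts and pencils}
A real binary form factors into linear and definite quadratic forms. Hence a
nonzero form of degree $N$ satisfies $Z(f)\le N$ and $Z(f)\equiv N\pmod2$.
The class $\Rcl_N$ consists of the products of $N$ linear forms, and $\Kcl_N$
of the products of $N-2$ linear forms and one quadratic form. Normalizing the
factors and using compactness shows that both classes are closed. In each,
the forms whose real zeros are simple are dense.

If a nonzero polynomial $p$ has $k$ zeros in $[0,1]$, then
$Z(\chi(t)p(\sin^2t))=2k+1$. Because $\cos^2t+\sin^2t=1$, the function
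\begin{equation}\label{eq:pencil}
 f_s=\Mult_E[\chi(t)\sin^{2n}t\,(\sin^2t+s)]
    =\chi(t)\,(p_{n+1}+sp_n)(\sin^2t)
\end{equation}
is a form of degree $2n+3$. A real polynomial of degree at most $n+1$ with
$n$ real zeros has only real zeros. Therefore
\begin{equation}\label{eq:goal}
 f_s\in\Kcl_{2n+3}\ \text{ for all }s\in\R
 \qquad\Longrightarrow\qquad p_n\preceq p_{n+1}.
\end{equation}
The hypothesis of \eqref{eq:goal} clearly holds for $E=1$.

We use two standard facts about pencils. For a real quadratic $R$ with
positive leading coefficient, the discriminant shows that
\begin{equation}\label{eq:quadratic}
 x-r\preceq R\quad\Longleftrightarrow\quad R(r)\le0.
\end{equation}
Next, let $P\preceq R$ have degrees $k,k+1$ and positive leading
coefficients. By Obreschkoff's theorem \cite{Obreschkoff} their zeros are
real and weakly interlace, so $R/P$ increases between its poles. Writing
$\zeta_j$ for the $j$th smallest zero, we get
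\begin{equation}\label{eq:monotone}
 \zeta_j(R+sP)\text{ is nonincreasing in }s,\qquad
 \zeta_j(R+sP)\le\zeta_j(P)\ \text{ if }j\le k.
\end{equation}

\subsection{Orbit factors and Rolle's theorem}
As a function of $u^2$, the function $E$ has order at most $1/2$. Hadamard's
theorem \cite[Chapter~I]{Levin} gives $E(u)=Cu^{2r}\prod_j(1-u^2/u_j^2)$.
Truncating by the modulus of $u_j$ yields real even polynomials, with zeros
in the same strip, that converge to $E$. The polynomials $p_n$ then converge
coefficientwise, and $\preceq$ passes to the limit by Hurwitz's theorem.

We may therefore assume that $E$ is a monic polynomial. It is a product of
\emph{orbit factors} $O$ of three kinds:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 \text{zeros}&O(u)&\Mult_O\\ \hline
 \pm\ii b,\ \ b\ge0&u^2+b^2&-\frac14(D+2b)(D-2b)\\
 \pm a,\ \ a>0&u^2-a^2&-\frac14T_{0,2a}\\
 \pm a\pm\ii b,\ \ a,b>0&(u^2-a^2+b^2)^2+4a^2b^2&
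 \frac1{16}T_{-2b,2a}T_{2b,2a}
\end{array}
\]
Thus the strip $S_h$ corresponds to the bound $\omega\le2h$.

A \emph{gap} of a form $f$ is an open interval between consecutive real
zeros. Given $T=T_{\beta,\omega}$, a \emph{witness} is a point at which
$f\cdot Tf<0$. A gap that contains no witness is \emph{obstructed}. These
notions are invariant under translation by $\pi$, and we always choose
witnesses $\pi$-periodically.

\begin{lemma}[Rolle counts]\label{lem:rolle}
Let $N\ge3$ and $T=T_{\beta,\omega}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the real zeros of a form $f$ are simple and no gap is obstructed,
then $Z(Tf)\ge Z(f)$.
\item The operator $D+\beta$ preserves $\Rcl_N$ and $\Kcl_N$.
\item If $\omega^2<N$, then $T$ preserves $\Rcl_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $Tf$ has opposite signs at witnesses in adjacent gaps. Part (ii) is
Rolle's theorem for $e^{\beta t}f$. For (iii) we may take
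$f=\prod_{j=1}^N\sin(t-t_j)$ with simple zeros. The function $w=\beta+f'/f$
vanishes somewhere in each gap, and $w'=-\sum_j\csc^2(t-t_j)\le-N$. At a zero
of $w$ we have $Tf/f=w^2+w'+\omega^2<0$, so (i) applies.
\end{proof}

\section{Obstructed gaps and the even strips}
\label{sec:gaps}

For a form with a definite quadratic factor, we evaluate $Tf/f$ at two
points where the contribution of that factor vanishes.

\subsection{The gap lemma}

\begin{lemma}[Necessary conditions for an obstruction]\label{lem:gap}
Let $m\ge3$ be odd and $\omega^2<m$. Let $f$ be a form of degree $m+2$ with
$Z(f)=m$ and simple real zeros. If a gap $I$ of $f$ is obstructed for
$T=T_{\beta,\omega}$, then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega^2\ge m(m+2)/(2m+1)$;
\item $\beta^2+\omega^2<m\omega^2$;
\item if $m\ge5$ and $\omega^2\le4.55$, then $I$ is longer than $\pi/2$.
\end{enumerate}
\end{lemma}

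\begin{proof}
\emph{Step 1: two test points.}
Up to sign, $f=qg$ with
\[
 g=\prod_{j=1}^m\sin(t-t_j),\qquad q=c-c'\cos2(t-t_0),\qquad c>c'\ge0,
\]
and $I=(t_1,t_2)$. Put $\epsilon=m-\omega^2>0$, and on $I$ define
\[
 x(t)=\bigl(\cot(t-t_j)\bigr)_{j=1}^m\in\R^m,\qquad
 w=\beta+\sum_jx_j,\qquad \Theta=2(t-t_0)+\arccot w,
\]
where $\arccot$ takes values in $(0,\pi)$. We have $w'=-m-|x|^2$, and $w$
decreases from $+\infty$ to $-\infty$. Hence $\Theta$ increases from
$2(t_1-t_0)$ to $2(t_2-t_0)+\pi$. The product rule gives
$Tf/g=q(w^2+w'+\omega^2)+2q'w+q''$, so the obstruction means that
\begin{equation}\label{eq:obstruction}
 q\,(w^2-|x|^2-\epsilon)+4c'\sqrt{1+w^2}\,\sin\Theta\ge0\quad\text{on }I.
\end{equation}
At the zero $t_*$ of $w$ this forces $\sin\Theta>0$. Changing $t_0$ by a
multiple of $\pi$, we may assume $0<\Theta(t_*)<\pi$.

Suppose $t_0<t_2$. Then $\Theta(t_+)=\pi$ for some $t_+\in(t_*,t_2)$. The
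number $B=-w(t_+)$ is positive, and $2(t_+-t_0)=\arccot B$. By
\eqref{eq:obstruction}, $\cot(t_+-t_1)\le|x(t_+)|<B$. Thus
$t_+-t_1>2(t_+-t_0)>0$, which gives $t_0>t_1$. Symmetrically, $t_0>t_1$ gives
a point $t_-\in(t_1,t_*)$ with $\Theta(t_-)=0$ and implies $t_0<t_2$. At least
one of the two suppositions is true, so both points exist.

Put $A=w(t_-)>0$, $x^\pm=x(t_\pm)$, $\ell=t_+-t_-$ and $\Sigma=A+B$. Then
$2\ell=\arccot A+\arccot B$, and
\begin{equation}\label{eq:data}
 |x^-|^2\le A^2-\epsilon,\qquad |x^+|^2\le B^2-\epsilon,\qquad
 \sum_j(x_j^--x_j^+)=\Sigma.
\end{equation}
The subtraction formula for the cotangent reads
$1+x_j^-x_j^+=(x_j^--x_j^+)\cot\ell$. Summing it and using
$\cot\ell=(1+\cos2\ell)/\sin2\ell$, we find
\begin{equation}\label{eq:inner}
 m+\langle x^-,x^+\rangle=\Sigma\cot\ell
 =AB-1+\sqrt{(1+A^2)(1+B^2)}\in\bigl[2AB,\tfrac12\Sigma^2\bigr].
\end{equation}

\medskip\noindent\emph{Step 2: proof of \textup{(i)} and \textup{(ii)}.}
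Let $\Gamma=AB-\langle x^-,x^+\rangle$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 |AB-\Gamma|\le\sqrt{(A^2-\epsilon)(B^2-\epsilon)}\le AB-\epsilon.
\end{equation}
Together with \eqref{eq:inner}, this gives
\begin{equation}\label{eq:Gamma}
 \epsilon\le\Gamma\le2AB-\epsilon,\qquad AB+\Gamma\le m,\qquad AB\le\omega^2.
\end{equation}
Also, by \eqref{eq:data},
\begin{equation}\label{eq:Delta}
 \Sigma^2/m\le|x^--x^+|^2\le\Delta:=(A-B)^2+2(\Gamma-\epsilon).
\end{equation}
Expansion and \eqref{eq:CS} show that
\[
 (\Gamma-\epsilon)\Sigma^2-(\Gamma+\epsilon)\Delta
 =2\bigl[(A^2-\epsilon)(B^2-\epsilon)-(AB-\Gamma)^2\bigr]\ge0.
\]
Hence $m(\Gamma-\epsilon)\ge\Gamma+\epsilon$, that is,
$\Gamma\ge\epsilon(m+1)/(m-1)$. Now \eqref{eq:Gamma} yields
\[
 m\ge AB+\Gamma\ge\frac{3\Gamma+\epsilon}2\ge\epsilon\,\frac{2m+1}{m-1},
\]
which is (i).

By \eqref{eq:data}, $|A-\beta|=|\sum_jx_j^-|<\sqrt m\,A$, and likewise
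$|B+\beta|<\sqrt m\,B$. For either sign of $\beta$, multiplying the two
resulting bounds on $|\beta|$ gives
$\beta^2<(\sqrt m+1)(\sqrt m-1)AB\le(m-1)\omega^2$. This is (ii).

\medskip\noindent\emph{Step 3: proof of \textup{(iii)}.}
A gap remains obstructed when $\omega$ increases, so let $\omega^2=4.55$.
Suppose $t_2-t_1\le\pi/2$. The two endpoints of $I$ then give
\begin{equation}\label{eq:short}
 |x(t)|^2\ge\cot^2(t-t_1)+\tan^2(t-t_1)=2+4\cot^22(t-t_1).
\end{equation}
In particular $A^2,B^2\ge\epsilon+2$, so
$m\ge AB+\Gamma\ge2+2m\epsilon/(m-1)$. This says $m\le6.1+2/m$. Hence $m=5$,
$\epsilon=0.45$, and $A,B>1.55$. From $(A-1.55)(B-1.55)\ge0$ we get
\begin{equation}\label{eq:product}
 1.55(\Sigma-1.55)\le AB\le4.55,
\end{equation}
so $\Sigma<4.5$. By \eqref{eq:inner}, \eqref{eq:short}, and the concavity of
$y\mapsto\sqrt{y^2-2.45}$,
\begin{align*}
 \frac8\Sigma\le4\tan\ell&\le2\cot2(t_--t_1)-2\cot2(t_+-t_1)\\
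 &\le\sqrt{A^2-2.45}+\sqrt{B^2-2.45}\le\sqrt{\Sigma^2-9.8}.
\end{align*}
Here the second inequality follows from $\sin y\sin(y+2\ell)\le\cos^2\ell$.
Thus $\Sigma^2(\Sigma^2-9.8)\ge64$, and $\Sigma>3.75$. Finally,
\eqref{eq:Gamma} and \eqref{eq:Delta} give $\Sigma^2/5\le\Sigma^2-6AB+9.1$.
With \eqref{eq:product} this becomes
\[
 0.8\,\Sigma^2-9.3\,\Sigma+23.515\ge0.
\]
The left side is convex and equals $-0.11$ at $3.75$ and $-2.135$ at $4.5$,
a contradiction.
\end{proof}

\subsection{Preservation and sharpness for even sources}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Since $\Kcl_{m+2}$ is closed, we may assume that $\omega^2<m(m+2)/(2m+1)$
and that $f\in\Kcl_{m+2}$ has simple real zeros. In particular $\omega^2<m$.
If $Z(f)=m+2$, use Lemma~\ref{lem:rolle}(iii). If $Z(f)=m$, no gap is
obstructed by Lemma~\ref{lem:gap}(i), and Lemma~\ref{lem:rolle}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
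Put $m=2n+1$, so that $4h_n^2=m(m+2)/(2m+1)$. By Theorem~\ref{thm:operator}
and Lemma~\ref{lem:rolle}(ii), every orbit factor preserves $\Kcl_{m+2}$.
Now apply \eqref{eq:goal}.

For $F=u^2-a^2$ and $\omega=2a<m\le k$ we have
\[
 -T_{0,\omega}\sin^kt=(k^2-\omega^2)\sin^{k-2}t\,(\sin^2t-r_k),\qquad
 r_k=\frac{k(k-1)}{k^2-\omega^2}>0.
\]
So $p_n$ and $p_{n+1}$ are positive multiples of $x^{n-1}(x-r_m)$ and
$x^n(x-r_{m+2})$. By \eqref{eq:quadratic}, $p_n\preceq p_{n+1}$ holds exactly
when $r_m\le r_{m+2}$. This simplifies to $(2m+1)\omega^2\le m(m+2)$, or
$a\le h_n$.
\end{proof}

\section{The exact threshold for the first odd pencil}
\label{sec:first}

In this section and the next, $\chi=\cos$. The substitution
$\alpha=\gamma-1$ turns \eqref{eq:alpha} into
\[
 \Pi(\gamma)=7\gamma^4+28\gamma^3+16\gamma^2+24\gamma-3.
\]
This increases for $\gamma>0$, and $\Pi(0.1125)<0<\Pi(1/8)$. Its positive zero
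is $\gamma_*=1+\alpha_*=\frac54-h_*^2$. Consequently
\begin{equation}\label{eq:numbers}
 \gamma_*<1/8,\qquad 4h_*^2<4.55.
\end{equation}

\begin{proposition}[The first odd pencil]\label{prop:first}
If $E$ is a monic even real polynomial with zeros in $S_{h_*}$, then
$p_1\preceq p_2$, and the zero of $p_1$ lies in $[0,1]$. The relation
$p_1\preceq p_2$ fails for $E=(u^2-a^2)^2$ when $h_*<a<\sqrt5/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a scalar criterion.}
The values $E(3/2)$ and $E(5/2)$ are positive. Put $X=E(1/2)/E(3/2)$,
$Y=E(3/2)/E(5/2)$ and $y=1-4x$. The expansions
$4\cos t\sin^2t=\cos t-\cos3t$ and $16\cos t\sin^4t=2\cos t-3\cos3t+\cos5t$
give
\[
 4p_1=E(3/2)(X-y),\qquad 16p_2=E(5/2)\bigl(y^2+y-1+Y(2X-3y)\bigr).
\]
By \eqref{eq:quadratic}, $p_1\preceq p_2$ is equivalent to
\begin{equation}\label{eq:scalar}
 X(1-Y)\le1-X^2.
\end{equation}

Both ratios are multiplicative in $E$. In the variable $v=u^2-\frac54$ the
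three sample points are $-1,1,5$. Each orbit factor is $v+\gamma$ or
$(v+\gamma)^2+\kappa$, where
\begin{equation}\label{eq:block}
 \gamma\ge\gamma_*,\qquad \kappa\le5(\gamma-\gamma_*).
\end{equation}
Indeed, in the second case $\gamma=\frac54-a^2+b^2\ge\gamma_*+b^2$ and
$\kappa=4a^2b^2$. With $M=\gamma^2+1+\kappa$, the sampled values are
\[
 (\gamma-1,\ \gamma+1,\ \gamma+5)\qquad\text{or}\qquad
 (M-2\gamma,\ M+2\gamma,\ M+10\gamma+24).
\]
Hence $|X|\le1$ and $0<Y\le1$ for each factor, and so for $E$. This locates
the zero $(1-X)/4$ of $p_1$, and proves \eqref{eq:scalar} when $X\le0$.

\medskip\noindent\emph{Step 2: reduction to quadratic blocks.}
For $X>0$, condition \eqref{eq:scalar} reads $1-Y\le2\sinh\log(1/X)$. On
$(0,1]^2$ it is stable under multiplication, since
$1-Y_1Y_2\le(1-Y_1)+(1-Y_2)$ and $\sinh$ is superadditive on $[0,\infty)$.
A factor $v+\gamma$ with $\gamma>1$ satisfies it, because
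$4/(\gamma+5)\le4\gamma/(\gamma^2-1)$.

If $X>0$ for $E$, the other linear factors have $\gamma<1$ and are even in
number. The product of two of them is $(v+\gamma)^2+\kappa$ with
$\gamma\ge\gamma_*$ and $\kappa\le0$. It therefore suffices to treat a
quadratic block that satisfies \eqref{eq:block} and has positive sampled
values.

\medskip\noindent\emph{Step 3: the block inequality and sharpness.}
For a quadratic block with positive sampled values and $\gamma>0$, clearing
denominators turns \eqref{eq:scalar} into $\Psi(\gamma,M/\gamma)\le0$, where
\[
 \Psi(\gamma,\mu)=3\mu^2-(10\gamma+24)\mu-4(\gamma+3).
\]
We have
\[
 \Psi(\gamma,\gamma+k)=3k^2-24k-12-(4k+28)\gamma-7\gamma^2,\qquad
 \Psi(\gamma,\gamma+1/\gamma)=-\Pi(\gamma)/\gamma^2.
\]
By \eqref{eq:numbers} and \eqref{eq:block},
$1+\kappa\le1+(\gamma-\gamma_*)/\gamma_*=\gamma/\gamma_*$. Thus
$0<M/\gamma\le\gamma+1/\gamma_*$. The function $\Psi$ is convex in $\mu$ and
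negative at $\mu=0$, and
\[
 \Psi(\gamma,\gamma+1/\gamma_*)\le\Psi(\gamma_*,\gamma_*+1/\gamma_*)=0.
\]
This proves \eqref{eq:scalar}. For $E=(u^2-a^2)^2$ in the stated range,
$\kappa=0$ and $0<\gamma<\gamma_*$. Then
$\Psi(\gamma,M/\gamma)=-\Pi(\gamma)/\gamma^2>0$, so \eqref{eq:scalar} fails.
\end{proof}

\section{Higher odd pencils and completion of the proof}
\label{sec:odd}

In the odd case the forms \eqref{eq:pencil} are even in $t$ and vanish at
$\pm\pi/2$. Modulo $\pi$, only a gap containing $0$ can therefore be longer
than $\pi/2$. We first bound the zeros near $0$, and then apply
Lemma~\ref{lem:gap} to each second-order factor.

\subsection{Location of the zeros}

\begin{lemma}[Comparison with equally spaced zeros]\label{lem:spacing}
Let $k\ge2$, and let $E$ be a monic even real polynomial with zeros in
$S_{h_*}$. Suppose that $p_{k-1}\preceq p_k$ holds with $u^{2l}E$ in place of
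$E$, for every $l\ge0$. Then, for $E$ itself,
\[
 \zeta_j(p_k)\le\sin^2\frac{(2j-1)\pi}{4k+2}\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
Put $N=2k+1$. Multiplying $E$ by $(2u/N)^2$ amounts to applying $-D^2/N^2$.
Since
\[
 -D^2[\cos t\sin^{2k}t]=N^2\cos t\sin^{2k}t-2k(2k-1)\cos t\sin^{2k-2}t,
\]
this subtracts a positive multiple of $p_{k-1}$ from $p_k$. By
\eqref{eq:monotone}, no $\zeta_j(p_k)$ decreases. When the operation is
repeated, $\cos t\,p_k(\sin^2t)$ converges to its highest harmonic, a nonzero
multiple of $\cos Nt$. So $\zeta_j(p_k)$ converges to the stated bound.
\end{proof}

\subsection{The action of one orbit factor}

\begin{proposition}[Preservation for $n\ge2$]\label{prop:step}
Let $n\ge2$, $m=2n+1$, $0<\omega^2\le4.55$, $\beta>0$, $c>0$, and
\[
 g=\cos t\prod_{j=1}^n(\sin^2t-\sin^2\theta_j),\qquad
 0\le\theta_1\le\dots\le\theta_n.
\]
Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
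\item $f=(\sin^2t+c)g$, and $\theta_j\le(2j+1)\pi/(2m+4)$ for all $j$;
\item $f=(\cos^2t+c)g$, and $\theta_j\le(2j-1)\pi/(2m)$ for all $j$.
\end{enumerate}
Then $T_{0,\omega}f$ and $T_{-\beta,\omega}T_{\beta,\omega}f$ belong to
$\Kcl_{m+2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first factor.}
By closedness we may move the $\theta_j$ slightly toward their upper bounds,
and so assume that they are distinct and positive. As $\theta_1\le3\pi/14$,
every gap of $f$ is shorter than $\pi/2$. By Lemma~\ref{lem:gap}(iii), none
is obstructed for $T_{0,\omega}$ or $T_{\beta,\omega}$. Thus $T_{0,\omega}f$
and $\varphi=T_{\beta,\omega}f$ lie in $\Kcl_{m+2}$.

Put $Q=T_{-\beta,\omega}T_{\beta,\omega}$ and
$\rho=Qf=T_{-\beta,\omega}\varphi$. Suppose for contradiction that
$\rho\notin\Kcl_{m+2}$, so that $Z(\rho)\le m-2$. Then
$\varphi\notin\Rcl_{m+2}$ by Lemma~\ref{lem:rolle}(iii). Hence $\varphi$ has
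one simple zero between the witnesses in any two adjacent gaps of $f$, and no
other real zeros.

\medskip\noindent\emph{Step 2: the obstructed gap contains $0$.}
By Lemma~\ref{lem:rolle}(i), some gap $I$ of $\varphi$ is obstructed for
$T_{-\beta,\omega}$. By Lemma~\ref{lem:gap}(iii) it is longer than $\pi/2$.
The $m-1$ gaps between $I$ and $I+\pi$ are then shorter than $\pi/2$, so they
contain witnesses $\sigma_1<\dots<\sigma_{m-1}$. The signs of $\rho$ at these
points alternate. It follows that $\rho$ has one simple zero in each
$(\sigma_j,\sigma_{j+1})$ and no other zeros modulo $\pi$. In particular it
has none in $\overline I$.

The operator $Q$ is a polynomial in $D^2$. So $\rho$ is an even form of odd
degree, and it vanishes at $\pm\pi/2$. We may therefore take
$I\subset(-\pi/2,\pi/2)$. Then $0\in I$ and $\varphi(0)\rho(0)>0$.

\medskip\noindent\emph{Step 3: signs at $0$, and case \textup{(b)}.}
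Write $f=f_1+cg$, where $f_1\in\Rcl_{m+2}$ and $g\in\Rcl_m$. Each of $f_1,g$
has the shape $\cos t\,P(\sin^2t)$ with all zeros of $P$ in $[0,1]$. By
Lemma~\ref{lem:rolle}(iii), so do $Qf_1$ and $Qg$. Moreover $Q$ multiplies each
harmonic by a positive number, so it keeps the degree of $P$ and the sign of
its leading coefficient. Hence $Q$ cannot reverse the sign of $P(0)$ or of
$P(1)$.

In case (b), $f_1(0)$ and $g(0)$ have the same sign, so $\rho(0)f(0)>0$. On
the other hand,
\[
 -\frac{f''(0)}{f(0)}>-\frac{g''(0)}{g(0)}=1+2\sum_j\csc^2\theta_j\ge m^2,
\]
because $g$ becomes a multiple of $\cos mt$ when every $\theta_j$ equals its
upper bound. Lemma~\ref{lem:gap}(ii) now gives
\[
 \frac{\varphi(0)}{f(0)}=\beta^2+\omega^2+\frac{f''(0)}{f(0)}
 <m\omega^2-m^2<0.
\]
This contradicts $\varphi(0)\rho(0)>0$.

In case (a), $P(1)>0$ for both $f_1$ and $g$. Since $\pi/2$ is a simple zero
of $\rho$, both $f$ and $\rho$ are positive just to its left. They have $n$
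and $n-1$ simple zeros in $(0,\pi/2)$, respectively, so $\rho(0)f(0)<0$.
Replacing $f$ by $-f$ if necessary, we may assume
\[
 f(0)<0,\qquad \varphi(0)>0,\qquad \rho(0)>0.
\]

\medskip\noindent\emph{Step 4: a Sturm comparison in case \textup{(a)}.}
Let $\tau_{-1}<\tau_0<\tau_1<\tau_2$ be witnesses for $T_{\beta,\omega}$ in
four consecutive gaps of $f$, with $|\tau_0|<\theta_1$. Then $\tau_{-1}<0$ and
$0<\tau_1<\theta_2<\tau_2<\pi/2$, and the signs of $\varphi$ at the four points
are $-,+,-,+$. Since $\varphi(0)>0$, the first two positive zeros of $\varphi$
satisfy $\xi_1<\tau_1<\xi_2<\tau_2$, and $\varphi\ge0$ on $[\xi_2,\tau_2]$. By
Step~2, $\rho>0$ on $[0,\xi_1]$. Also $\rho$ has at most one zero in
$[0,\xi_2]$, because $\xi_2<\sigma_2$.

We compare $f$ with the even solution of $Qf_0=0$ for which $f-f_0=O(t^4)$.
This solution and $\varphi_0=T_{\beta,\omega}f_0$ are
\begin{align*}
 f_0&=f(0)\cosh\beta t\cos\omega t+\lambda\sinh\beta t\sin\omega t,&
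 2\beta\omega\lambda&=\varphi(0)-2\beta^2f(0),\\
 \varphi_0&=e^{\beta t}\bigl(\varphi(0)\cos\omega t+\lambda'\sin\omega t\bigr),&
 \omega\lambda'/\beta&=\varphi(0)-2(\beta^2+\omega^2)f(0).
\end{align*}
Both $\lambda$ and $\lambda'$ are positive. Hence the first positive zero $r$
of $\varphi_0$ exceeds $\pi/(2\omega)$, and $\varphi_0\le0$ on
$[r,r+\pi/\omega]$. As $\omega<14/5$, we have
\[
 r+\pi/\omega>\pi/2,\qquad \theta_2\le5\pi/14<\pi/\omega.
\]

Let $L=D^2+\omega^2$. On an interval shorter than $\pi/\omega$, a smooth
function $\psi$ is nonnegative in each of the following situations:
\begin{enumerate}[label=(S\arabic*)]
\item $L\psi\ge0$, and $\psi=\psi'=0$ at the left endpoint;
\item $L\psi\le0$, and $\psi\ge0$ at both endpoints.
\end{enumerate}
Both follow by variation of constants, since $\sin\omega t>0$ for
$0<t<\pi/\omega$.

Take $\psi=e^{-\beta t}(\varphi-\varphi_0)$, so that $L\psi=e^{-\beta t}\rho$
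and $\psi(0)=\psi'(0)=0$. Let $\eta$ be the largest point of
$[\xi_1,\theta_2]$ with $\rho\ge0$ on $[0,\eta]$. By (S1), $\psi\ge0$ on
$[0,\eta]$. In particular $\varphi_0(\xi_1)\le0$, so $r\le\xi_1$. Thus
$\varphi_0\le0$ on $[\xi_1,\pi/2]$, and $\psi\ge0$ on $[\xi_2,\tau_2]$. If
$\eta<\min(\theta_2,\xi_2)$, then $\rho\le0$ on
$[\eta,\xi_2]\subset[r,\pi/2]$, and (S2) gives $\psi\ge0$ there as well. In
every case $\psi\ge0$ on $[0,\theta_2]$.

Finally $L[e^{\beta t}(f-f_0)]=e^{2\beta t}\psi$, so (S1) gives
$f_0(\theta_2)\le f(\theta_2)=0$. But $\pi/2<\omega r<\omega\theta_2<\pi$, so
both terms of $f_0(\theta_2)$ are positive. This is a contradiction.
\end{proof}

\subsection{Assembly of the source}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Even case.} Part (i) and its sharpness follow from
Corollary~\ref{cor:even}.

\emph{Odd case.} Proposition~\ref{prop:first} gives the case $n=1$, and gives
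sharpness with $G=u(u^2-a^2)^2$. Let $n\ge2$ and $m=2n+1$, and assume part
(ii) at index $n-1$ for all sources. We show, by induction on the number of
orbit factors of $E$, that $f_s\in\Kcl_{m+2}$ for every real $s$. By
\eqref{eq:goal}, this proves part (ii) at index $n$.

The claim holds for $E=1$. Assume it for $E$, and let $O$ be a further orbit
factor with zeros in $S_{h_*}$. We need $\Mult_Of_s\in\Kcl_{m+2}$. By
\eqref{eq:numbers}, the operators that occur have $\omega^2<4.55$. If
$O=u^2+b^2$ or $f_s\in\Rcl_{m+2}$, then Lemma~\ref{lem:rolle} suffices.

Otherwise $p_{n+1}+sp_n$, which has degree $n+1$, has $n$ zeros
$\sin^2\theta_j$ with $0\le\theta_1\le\dots\le\theta_n\le\pi/2$. Its remaining
zero is $-c$ or $1+c$ for some $c>0$. Lemma~\ref{lem:spacing} applies to $E$
with $k=n$ by the hypothesis at index $n-1$. It applies with $k=n+1$ by the
claim for $E$ and Lemma~\ref{lem:rolle}(ii).

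Suppose the remaining zero is $-c$. All zeros of $p_{n+1}$ lie in $[0,1]$ by
Lemma~\ref{lem:rolle}(ii) and (iii). So \eqref{eq:monotone} gives $s>0$ and
\[
 \sin^2\theta_j\le\zeta_{j+1}(p_{n+1})\le\sin^2\frac{(2j+1)\pi}{2m+4}.
\]
If the remaining zero is $1+c$, then \eqref{eq:monotone} gives
\[
 \sin^2\theta_j\le\zeta_j(p_n)\le\sin^2\frac{(2j-1)\pi}{2m}.
\]
Up to a constant factor, $f_s$ is therefore as in case (a) or case (b) of
Proposition~\ref{prop:step}. Hence $\Mult_Of_s\in\Kcl_{m+2}$.
\end{proof}

\section{Strictness for nonpolynomial sources}
\label{sec:strict}

The following argument is the deformation of distant zeros from
\cite[Section~8]{Jin}. We include it because in the angular variable the
endpoints need no separate treatment.

\begin{corollary}[Strict interlacing; {\cite[Section~8]{Jin}}]
If the source in Theorem~\ref{thm:main}\textup{(i)} or \textup{(ii)} is not a
polynomial, then for every $n\ge1$ the $n$th quotient has $n$ simple zeros in
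$(-2,2)$ and strictly interlaces the next one.
\end{corollary}

\begin{proof}
For every source in the strip and every $k\ge1$, the polynomial $p_k$ has
degree $k$ and all its zeros in $[0,1]$. This follows from
Lemma~\ref{lem:rolle}, or from Proposition~\ref{prop:first} when $k=1$ in the
odd case, and passage to the limit.

If the corollary fails, then either $\chi(t)p_k(\sin^2t)$ has a multiple real
zero $\xi$ for some $k\in\{n,n+1\}$, or some $f_s$ has a multiple zero
$\xi\in(0,\pi/2)$. Call this form $f$, and let $\nu\ge2$ be the multiplicity.

The product for $E$ is infinite, so it has orbit factors $O_b$ with $b$
arbitrarily large. Replace $b$ by $b+\delta$ in one of them, with $\delta$
small and real. The source stays in the strip, so the $\nu$ zeros
$\xi+r_j(\delta)$ of the deformed form near $\xi$ are real. The function
$\sum_jr_j^2$ is analytic, nonnegative, and zero at $\delta=0$. Hence
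$r_j=O(\delta)$, and the $\delta$-derivative of the form at $\delta=0$
vanishes at $\xi$ to order at least $\nu-1$.

This derivative is $\Mult_Wf$ with $W=\partial_b\log O_b$. The same order of
vanishing holds for $\Mult_{W-W(0)}f$. For fixed $u$ we have
$b^3(W(u)-W(0))/\deg O_b\to-u^2$ as $b\to\infty$. Thus $f''$ vanishes at $\xi$
to order at least $\nu-1$, whereas its order is $\nu-2$.
\end{proof}

\end{document}
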